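\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{A short proof of a Tur\'an-type theorem on distances in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tyomkyn and Uzzell proved that if $k$ is large and $n$ is large in terms of~$k$, then every $n$-vertex graph whose distance-$k$ graph is triangle-free contains at most $(n-k+1)^2/4$ pairs at distance~$k$, and they determined the case of equality. We give a short, self-contained proof of their theorem, valid for all $k \geq 7$ and $n \geq 9k^4$.
\end{abstract}

\section{Introduction}\label{intro}

In~\cite{TU}, Tyomkyn and Uzzell asked how many pairs of vertices of an $n$-vertex graph can be at distance exactly~$k$, a question that Bollob\'as and Tyomkyn~\cite{BT} had answered for trees. The main result of~\cite{TU} is an analogue of Mantel's theorem for such pairs. The purpose of this paper is to give a simple proof of it.

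We use the terminology of~\cite{TU}. Two vertices of a graph~$G$ are \emph{$k$-neighbours} if the distance between them is~$k$. Joining every pair of $k$-neighbours gives a graph~$G_k$ on~$V(G)$, the \emph{distance-$k$ graph}, and the degree of a vertex in~$G_k$ is its \emph{$k$-degree}. Graphs $G$ and~$H$ are \emph{$k$-isomorphic} if $G_k \cong H_k$.

For $k \geq 3$, the \emph{double broom} of order~$n$ is obtained from a path on $k-1$ vertices by sharing $n-k+1$ new leaves as evenly as possible between its two ends. Its distance-$k$ graph consists of a balanced complete bipartite graph on the leaves together with $k-1$ isolated vertices. This graph is triangle-free and has $\lfloor (n-k+1)^2/4 \rfloor$ edges.

\begin{theorem}[Tyomkyn and Uzzell~\cite{TU}]\label{thm:TU}
Let $k$ be sufficiently large, and let $n$ be sufficiently large in terms of~$k$. If $G$ has $n$ vertices and $G_k$ is triangle-free, then $e(G_k) \leq (n-k+1)^2/4$, with equality only if $G$ is $k$-isomorphic to the double broom.
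\end{theorem}

The proof in~\cite{TU} combines a lemma on long paths in spanning trees with a harmonic-sum estimate, which needs $k$ to be very large. It then analyses, case by case and up to errors of~$o(k)$, how the longest paths of two breadth-first trees can overlap. We know of no other proof.

Later work has concerned small values of~$k$. Li, Ma, Shi and Yue~\cite{LMSY} obtained a partial result for $k=2$. Recently He, Salia, Tompkins and Zhu~\cite{HSTZ} settled that case, and proved that the bound in Theorem~\ref{thm:TU} holds for $k=3$ and $n \geq 18$.

We shall prove the following statement. It implies Theorem~\ref{thm:TU} with explicit thresholds, and it identifies the extremal graphs for both parities of~$n-k$.

\begin{theorem}\label{thm:main}
Let $k \geq 7$ and $n \geq 9k^4$. If $G$ has $n$ vertices and $G_k$ is triangle-free, then
\[
e(G_k) \leq \left\lfloor \dfrac{(n-k+1)^2}{4} \right\rfloor,
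\]
with equality if and only if $G$ is $k$-isomorphic to the double broom.
\end{theorem}

We rely on no earlier results, but we do borrow several ideas. From~\cite{TU} we take the idea of studying a pair of $k$-neighbours such that few vertices are at distance~$k$ from neither of them, and of finding such vertices by walking along a shortest path towards one member of the pair. As in~\cite{HSTZ}, we work with the distance layers around a vertex of maximum $k$-degree. Lemma~\ref{lem:pair} is the opening count of their proof for $k=3$, written for general~$k$, and Lemma~\ref{lem:star} resembles a local argument that they apply to a single vertex of the third layer. The main new step is Lemma~\ref{lem:T}. It constructs a set of bounded size which, by the inequality in Lemma~\ref{lem:count}, accounts for all the missing edges that we need. This replaces the structural analysis in~\cite{TU}.

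\section{Preliminaries}\label{prelim}

In this section we fix our notation and prove two counting lemmas. Throughout, $G$ is a graph with vertex set~$V$, where $\abs{V}=n$, and $G_k$ is triangle-free. Thus the $k$-neighbours of any vertex form an independent set in~$G_k$. The words `neighbour', `adjacent' and `geodesic' (shortest path) refer to~$G$, as does the distance $d(x,y)$, which is infinite if $x$ and~$y$ lie in different components.

Fix a vertex~$v$ of maximum $k$-degree, and call this degree~$\Delta$. Let $L_i$ be the set of vertices at distance~$i$ from~$v$, and put
\[
B = L_k \qquad \text{and} \qquad D = L_0 \cup L_1 \cup \dots \cup L_{k-1}.
\]
Then $\abs{B} = \Delta$, and $B$ is independent in~$G_k$. For $b \in B$, let
\[
U(b) = \{ y \in V : d(y,v) \neq k \text{ and } d(y,b) \neq k \}.
\]
In the language of~\cite{TU}, these are the vertices that are \emph{$k$-unaffiliated} with $v$ and~$b$. Since $b$ has no $k$-neighbour in~$B$, its $k$-degree is $n - \Delta - \abs{U(b)}$.

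A well-known proof of Mantel's theorem (see~\cite{AZ}) counts the edges from the complement of an independent set. Our first lemma is a variant of this count.

\begin{lemma}\label{lem:count}
Let $T \subseteq V \setminus B$, and suppose that $\abs{T \cap U(b)} \geq s$ for every $b \in B$. Then
\[
e(G_k) \leq \Delta(n - \Delta - s) + e(G_k[T]).
\]
\end{lemma}

\begin{proof}
At most $\Delta(n - \Delta - \abs{T})$ edges of~$G_k$ have an end outside $B \cup T$. At most $\Delta(\abs{T} - s)$ edges join $B$ to~$T$, and none lies inside~$B$. All other edges lie inside~$T$.
\end{proof}

\begin{lemma}\label{lem:pair}
If $e(G_k) > (n-k)^2/4$, then $\Delta > n/2 - k$, and $\abs{U(w)} < 2k$ for some $w \in B$.
\end{lemma}

\begin{proof}
We have $\Delta \geq 2e(G_k)/n > (n-k)^2/(2n) > n/2 - k$. If $\abs{U(b)} \geq 2k$ for all $b \in B$, then summing the $k$-degrees over $B$ and over $V \setminus B$ gives
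\[
2e(G_k) \leq \Delta(n - \Delta - 2k) + (n - \Delta)\Delta = 2\Delta(n - k - \Delta) \leq \dfrac{(n-k)^2}{2},
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{proofmain}

The plan is as follows. If the layer~$L_{k-1}$ is a single vertex, then the theorem is easy. Otherwise, we shall find a set~$T$ of bounded size to which Lemma~\ref{lem:count} applies with $s=k$. This is one more than the value $s=k-1$ that corresponds to the double broom, so we gain~$\Delta$, which is roughly $n/2$ or more, and lose only the bounded quantity~$e(G_k[T])$.

We first deal with the vertices of~$B$ that are adjacent to a given vertex~$x$ of~$L_{k-1}$. A geodesic from $v$ to~$x$ supplies $k-1$ vertices that are too close to be their $k$-neighbours. The next lemma supplies one more.

\begin{lemma}\label{lem:star}
Let $k \geq 7$ and suppose that $\abs{L_{k-1}} \geq 2$. Then for each $x \in L_{k-1}$ there is a set $Y(x) \subseteq D$ of $k$ vertices such that $x \in Y(x)$ and $Y(x) \subseteq U(b)$ for every $b \in B$ adjacent to~$x$.
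\end{lemma}

\begin{proof}
Let $C$ be the set of neighbours of~$x$ in~$B$, and let $Y$ be the set of vertices of~$D$ with no $k$-neighbour in~$C$. Take a geodesic $v = x_0, x_1, \dots, x_{k-1} = x$ and put $P = \{x_1, \dots, x_{k-1}\}$. Note that $x_i \in L_i$ and that $d(x_i,c) = k-i$ for all $c \in C$.

Every vertex of~$D$ within distance $k-2$ of~$x$ lies in~$Y$. In particular $P \subseteq Y$, so it is enough to show that $Y \neq P$. Suppose that $Y = P$. Then
\begin{equation}\label{eq:ball}
\text{every vertex of $D$ within distance $k-2$ of $x$ lies in $P$.}
\end{equation}
If $2 \leq i \leq k-2$, then each neighbour of~$x_i$ lies in~$D$ and is within distance $k-i \leq k-2$ of~$x$. Hence, by~\eqref{eq:ball},
\begin{equation}\label{eq:thin}
\text{for $2 \leq i \leq k-2$, the only neighbours of $x_i$ are $x_{i-1}$ and $x_{i+1}$.}
\end{equation}

Now take a geodesic from $v$ to a vertex of~$L_{k-1}$ other than~$x$, and let $y$ be its vertex in~$L_3$. Then $y \neq x_3$, since otherwise~\eqref{eq:thin} would force this geodesic to follow~$P$ all the way to~$x$. Thus $y \in D \setminus Y$, so there is a geodesic $y = z_0, z_1, \dots, z_k = c$ with $c \in C$. We have
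\[
d(v,z_3) \leq 6 \leq k-1 \qquad \text{and} \qquad d(z_3,x) \leq d(z_3,c) + 1 = k-2,
\]
so $z_3 \in P$ by~\eqref{eq:ball}. Since $d(z_i,c) = k-i = d(x_i,c)$ for $1 \leq i \leq k-1$, it follows that $z_3 = x_3$, and then, by~\eqref{eq:thin}, that $z_2 = x_2$ and $z_1 = x_1$. But now $y$ is adjacent to~$x_1$, which is impossible because $y \in L_3$.
\end{proof}

The union of all the sets~$Y(x)$ may be large. However, we need only a bounded number of them.

\begin{lemma}\label{lem:T}
Let $k \geq 7$, and suppose that $\abs{L_{k-1}} \geq 2$ and that $\abs{U(w)} < 2k$ for some $w \in B$. Then there is a set $T \subseteq D$ such that $\abs{T \cap U(b)} \geq k$ for every $b \in B$ and $e(G_k[T]) < 4k^4$.
\end{lemma}

\begin{proof}
We claim that every $x \in L_{k-1}$ is within distance~$2$ of a vertex of~$U(w)$. Let $y$ be a neighbour of~$x$ in~$L_{k-2}$. If $d(y,w) \neq k$, then $y \in U(w)$. If $d(y,w) = k$, then the vertex following~$y$ on a geodesic from $y$ to~$w$ is within distance $k-1$ of both $v$ and~$w$, so it lies in~$U(w)$. This proves the claim.

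Consequently, we can partition $L_{k-1}$ into fewer than $2k$ classes so that any two vertices in the same class are at distance at most~$4$. Mark $k$ vertices in each class, or the whole class if it has fewer than $k$ vertices. Let $T$ be the union of the sets~$Y(x)$ from Lemma~\ref{lem:star} over all marked vertices~$x$. Then $T$ contains every marked vertex, and $\abs{T} < 2k^3$.

Given $b \in B$, choose a neighbour~$x$ of~$b$ in~$L_{k-1}$. If $x$ is marked, then $Y(x) \subseteq T \cap U(b)$. If not, then the class of~$x$ contains $k$ marked vertices. These are within distance $5 < k$ of~$b$, so they lie in $T \cap U(b)$. In either case, $\abs{T \cap U(b)} \geq k$.

Finally, since $T$ is disjoint from~$B$, the set $T \setminus U(w)$ consists of $k$-neighbours of~$w$, and so is independent in~$G_k$. Therefore every edge of~$G_k[T]$ has an end in~$U(w)$, and $e(G_k[T]) \leq \abs{U(w)}\,\abs{T} < 4k^4$.
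\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M = \lfloor (n-k+1)^2/4 \rfloor$. As the distance-$k$ graph of the double broom has $M$ edges, it suffices to show that if $e(G_k) \geq M$, then $G$ is $k$-isomorphic to the double broom. So suppose that $e(G_k) \geq M$. Since $M > (n-k)^2/4$, Lemma~\ref{lem:pair} gives a vertex $w \in B$ with $\abs{U(w)} < 2k$, and shows that $\Delta > n/2 - k > 4k^4$.

If $\abs{L_{k-1}} \geq 2$, then Lemmas \ref{lem:count} and~\ref{lem:T} give
\[
e(G_k) < \Delta(n - \Delta - k) + 4k^4 < \Delta(n - k + 1 - \Delta) \leq M,
\]
a contradiction. Hence $L_{k-1}$ consists of a single vertex~$x$, which is adjacent to every vertex of~$B$.

Let $P$ be the set of the $k-1$ vertices other than~$v$ on a geodesic from $v$ to~$x$, and let $R = V \setminus (B \cup P)$. Any two vertices of $B \cup P$ are at distance less than~$k$, so every edge of~$G_k$ has an end in~$R$. Thus
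\[
M \leq e(G_k) \leq \Delta \abs{R} = \Delta(n - k + 1 - \Delta) \leq M,
\]
and equality holds throughout. It follows that $R$ is independent in~$G_k$, that every vertex of~$R$ has $k$-degree~$\Delta$, and that $\abs{R}$ and $\abs{B} = \Delta$ differ by at most~$1$.

Since $\Delta > \abs{P}$, every vertex of~$R$ has a $k$-neighbour in~$B$. In particular, $G$ is connected. Moreover, $L_{k+1}$ is empty, since a vertex of~$L_{k+1}$ would lie in~$R$ and be within distance~$3$ of every vertex of~$B$. Hence $R \subseteq D$.

Every path from a vertex $y \in R$ to~$B$ therefore passes through~$x$, so $d(y,b) = d(y,x) + 1$ for all $b \in B$. As one vertex of~$B$ is a $k$-neighbour of~$y$, all of them are, and this accounts for all $\Delta$ of its $k$-neighbours. Thus $G_k$ consists of the balanced complete bipartite graph with parts $R$ and~$B$ together with the $k-1$ isolated vertices of~$P$, as required.
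\end{proof}

\section{Discussion}\label{disc}

Tyomkyn and Uzzell~\cite{TU} conjectured that Theorem~\ref{thm:TU} holds for every $k \geq 3$ and essentially every $n \geq k+1$. By Theorem~\ref{thm:main} and~\cite{HSTZ}, the conjectured upper bound holds for large~$n$ except possibly when $k \in \{4,5,6\}$. Our argument does not cover these three values. The obstacle in the case $k=6$ is a single step of Lemma~\ref{lem:star}, where we need $z_3$ to lie in~$D$. Nor does the argument cover small~$n$, since $\Delta$ has to exceed~$e(G_k[T])$.

Some restrictions on $k$ and~$n$ are necessary for the uniqueness statement in Theorem~\ref{thm:main}. As observed in~\cite{HSTZ}, when $k=3$ and $n$ is odd, a star with every edge subdivided once has as many pairs at distance~$3$ as the double broom, without being $3$-isomorphic to it. Also, the distance-$4$ graph of the $9$-cycle is again a $9$-cycle, so it is triangle-free and has exactly $(9-4+1)^2/4$ edges, although it is not bipartite.

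\end{document}
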